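# Full Exceptional Collections of Line Bundles and a Stably Irrational Fivefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth projective complex fivefold with Brauer group $(\mathbb Z/2)^2$ whose derived category has a full exceptional collection of $212$ line bundles. Thus a full exceptional collection of line bundles does not imply stable rationality in any dimension at least five, which answers a question of Lin, Zhang and Zhang. The fivefold resolves a quotient of $(\mathbb P^1)^5$ by a group of order $16$. The collection is not strong.

**Contents.** 1. Introduction. 2. The fivefold and its Brauer group. 3. Equivariant line bundles on $(\mathbb P^1)^5$. 4. Descent to the fivefold.

## 1. Introduction

This paper shows that the derived category of a stably irrational variety can have a full exceptional collection made entirely of line bundles. We first choose an action of $G=(\mathbb Z/2)^4$ on $F=(\mathbb P^1)^5$ for which some classes of projective representations of $G$ survive as unramified Brauer classes on the quotient. We then find a full exceptional collection of $G$-equivariant line bundles on $F$. Finally, we transfer it to a resolution
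$$X\longrightarrow F/G$$
in such a way that the exceptional divisors also contribute line bundles. We work over $\mathbb C$.

### 1.1 Background

The following expectation is attributed to Orlov.

**Conjecture 1.1** (see [LZZ, Conjecture 1.1]). *A smooth projective variety with a full exceptional collection is rational.*

Lin, Zhang and Zhang [LZZ] recently disproved it. They construct fourfolds with Brauer group $\mathbb Z/2$ and full exceptional collections. One of these is weak Fano, and its collection is strong and consists of vector bundles. Their collections contain bundles of higher rank, and they leave the following case open.

**Question 1.2** ([LZZ, Question 1.12(b)]). *Must a smooth projective variety be rational if it has a full exceptional collection of line bundles?*

The earlier results on this question are positive. For surfaces, Brown and Shipman [BS] treated strong collections, and Lin and Zhang removed that hypothesis (see [LZZ, §1.2]). The answer is also positive for threefolds of Picard number at most two and for Fano fourfolds of Picard number one [LZZ, §1.8]. By Gorchinskiy [Gor], a variety of dimension at most three with a full exceptional collection has integral Chow motive of Lefschetz type, so its Brauer group vanishes.

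### 1.2 Main Results

We answer Question 1.2 in the negative.

**Theorem 1.3.** *There is a smooth projective unirational fivefold $X$ such that*

1. *$\operatorname{Br}(X)\cong(\mathbb Z/2)^2$;*
2. *$D^b(X)$ has a full exceptional collection of $212$ line bundles.*

The Brauer group of a smooth projective variety is a stable birational invariant, and it vanishes for projective space [AM, CTS]. Taking products with projective spaces therefore gives the following.

**Corollary 1.4.** *In every dimension $d\ge5$ there is a smooth projective variety which has a full exceptional collection of line bundles and is not stably rational.*

The construction has three parts.

- **The Brauer classes** (Theorem 2.1). The five factors of $F$ define five classes in $H^2(G,\mathbb C^*)$, and the quotient by their span is $\operatorname{Br}(X)$. This kind of unramified class goes back to Saltman [Sal] and Bogomolov [Bog].
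- **The equivariant collection** (Theorem 3.1). The method of Elagin [Ela] would give a collection containing bundles of ranks $2$ and $4$. Our five classes have sum zero, and the sum of any two is nondegenerate. These two facts allow us to use line bundles instead.
- **The descent** (Theorem 4.1). As in [LZZ], all stabilizers have order at most two, so one blow-up resolves the quotient. The decomposition of Krug, Ploog and Sosna [KPS] would add torsion sheaves on the exceptional divisors. We replace these by pairs $\bigl(M(-E),M\bigr)$ of line bundles, an idea taken from the augmentations of Hille and Perling [HP] for surfaces.

Our collection is not strong (Remark 4.5). We do not settle Question 1.2 for strong collections or in dimensions three and four, and we do not settle Conjecture 1.1 for Fano varieties.

Section 2 defines $X$ and computes its Brauer group. Section 3 constructs the equivariant collection on $F$. Section 4 carries out the descent and proves Theorem 1.3.

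## 2. The fivefold and its Brauer group

In this section we define the action on $F$, describe its fixed loci, and construct the resolution $X$. The goal is the following statement.

**Theorem 2.1.** *The variety $X$ of Definition 2.4 is smooth, projective and unirational, and $\operatorname{Br}(X)\cong(\mathbb Z/2)^2$.*

### 2.1 Review of the Klein four-group

Let $V=\mathbb C^2$, and let $H\subset\mathrm{PGL}(V)$ be the group of transformations $z\mapsto\pm z^{\pm1}$ of $\mathbb P^1=\mathbb P(V)$. Lifts to $\mathrm{GL}(V)$ of two distinct nontrivial elements of $H$ anticommute. Each nontrivial element has two fixed points and acts by $-1$ on their tangent lines. The other two nontrivial elements interchange these points.

The Euler sequence
$$0\longrightarrow\mathcal O\longrightarrow V\otimes\mathcal O(1)\longrightarrow T_{\mathbb P^1}\longrightarrow0 \tag{2.1}$$
is $\mathrm{PGL}(V)$-equivariant. We use three further facts.

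- $H^0(T_{\mathbb P^1})=\mathfrak{sl}(V)$ is the sum of the three nontrivial characters of $H$.
- $H^1(T_{\mathbb P^1}^{-1})$ is the trivial character.
- For every character $\chi$ of $H$, there is an $H$-equivariant isomorphism $V\otimes\mathcal O(1)\otimes\chi\cong V\otimes\mathcal O(1)$.

For the last one, write $\chi$ as the commutator pairing with some $h\in H$. A lift of $h$ to $\mathrm{GL}(V)$ gives the isomorphism.

### 2.2 The action on $(\mathbb P^1)^5$

Identify $H$ with the additive group of $\mathbb F_4$, and put $G=\mathbb F_4^2$. Let $K_1,\dots,K_5$ be the five $\mathbb F_4$-lines in $G$. Choose $\mathbb F_4$-linear maps $\pi_i\colon G\to\mathbb F_4$ with kernel $K_i$. The group $G$ acts on
$$F=B_1\times\dots\times B_5,\qquad B_i=\mathbb P^1,$$
through $\pi_i$ on the $i$-th factor. The image of $G$ in $\mathbb F_4^5$ is the code underlying the five-qubit quantum code [CRSS].

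The commutator pairing identifies $H^2(G,\mathbb C^*)$ with the space of alternating $\mathbb F_2$-bilinear forms on $G$, which has dimension $6$. The obstruction to linearizing $\mathcal O_{B_i}(1)$ is the form $\alpha_i$ given by
$$\alpha_i(g,h)=1\iff \pi_i(g)\text{ and }\pi_i(h)\text{ are distinct and nonzero}.$$
Its radical is $K_i$.

**Lemma 2.2.** *If $g,h$ generate a noncyclic subgroup of $G$, then $\alpha_i(g,h)=1$ for exactly two or exactly four indices $i$. Moreover $\alpha_1+\dots+\alpha_5=0$, and the $\alpha_i$ span a space of dimension $4$.*

*Proof.* If $h=\lambda g$ with $\lambda\in\mathbb F_4\setminus\mathbb F_2$, then $\alpha_i(g,h)=1$ for the four indices with $g\notin K_i$. Otherwise $g,h$ is an $\mathbb F_4$-basis. Then $[\pi_i(g):\pi_i(h)]$ runs once through $\mathbb P^1(\mathbb F_4)$, and $\alpha_i(g,h)=1$ at the two points outside $\mathbb P^1(\mathbb F_2)$. Both counts are even, so $\sum\alpha_i=0$.

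Any other nontrivial relation, after adding this one if necessary, would have one or two terms. This is impossible, since the $\alpha_i$ are nonzero and have distinct radicals. ∎

Every nonzero $g\in G$ lies in exactly one $K_i$. Its fixed locus consists of $16$ copies of $B_i$, obtained by choosing one of two points in each of the other factors. We call these curves the *fixed lines*. The normal bundle of each is trivial of rank $4$, and $g$ acts on it by $-1$.

**Lemma 2.3.** *Point stabilizers on $F$ have order at most two. The $240$ fixed lines are pairwise disjoint. The setwise stabilizer of a line fixed by $g$ is $\langle g\rangle$.*

*Proof.* If $g$ and $h$ have a common fixed point on $B_j$, then $\alpha_j(g,h)=0$. So the first assertion follows from Lemma 2.2, and it implies the second.

Suppose that $h$ preserves a line fixed by $g\in K_i\setminus0$. Then $g$ and $h$ have a common fixed point on $B_j$ for every $j\ne i$. Also $\alpha_i(g,h)=0$, because $g\in K_i$. By Lemma 2.2, $h\in\langle g\rangle$. ∎

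The fixed lines therefore form $30$ orbits of size $8$. Let $\mathcal Z$ be a set of representatives. For $Z\in\mathcal Z$, let $g_Z$ be the nonzero element fixing $Z$.

### 2.3 The resolution

**Definition 2.4.** Let $p\colon\widetilde F\to F$ be the blow-up of all the fixed lines, and let
$$q\colon\widetilde F\longrightarrow X=\widetilde F/G$$
be the quotient map.

The exceptional divisor over $Z\in\mathcal Z$ is $\widetilde E_Z\cong Z\times\mathbb P^3$. We write $\mathcal O(m,k)$ for its line bundles, so that $\mathcal O(-\widetilde E_Z)|_{\widetilde E_Z}=\mathcal O(0,1)$. Let $D_Z$ be the sum of the eight translates of $\widetilde E_Z$, and put $D=\sum_Z D_Z$.

The group $G$ acts freely outside $D$, and $g_Z$ acts as a reflection along $\widetilde E_Z$. Near a point of $D$, the map $q$ therefore has the local form $(t,y)\mapsto(t^2,y)$, with $D=\{t=0\}$. In particular $X$ is smooth and $q$ is finite and flat. By Lemma 2.3, $q$ maps $\widetilde E_Z$ isomorphically onto a divisor $E_Z\subset X$. We have
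$$q^*E_Z=2D_Z,\qquad \mathcal O(E_Z)|_{E_Z}=\mathcal O(0,-2).$$

*Proof of Theorem 2.1.* The variety $X$ is projective and unirational, being a finite quotient of a rational projective variety.

Let $F^\circ$ be the complement of the fixed lines, and put $X^\circ=F^\circ/G=X\setminus\bigcup E_Z$. The fixed lines have codimension four, so
$$\mathcal O(F^\circ)^*=\mathbb C^*,\qquad \operatorname{Pic}(F^\circ)=\mathbb Z^5,\qquad \operatorname{Br}(F^\circ)=\operatorname{Br}(F)=0.$$
The action on the Picard group is trivial. The Hochschild–Serre spectral sequence gives an exact sequence
$$\mathbb Z^5\longrightarrow H^2(G,\mathbb C^*)\longrightarrow\operatorname{Br}(X^\circ)\longrightarrow H^1(G,\mathbb Z^5)=0.$$
The first map sends $(d_i)$ to the obstruction class $\sum d_i\alpha_i$. By Lemma 2.2, $\operatorname{Br}(X^\circ)\cong(\mathbb Z/2)^2$.

It remains to show that every class $\beta\in\operatorname{Br}(X^\circ)$ has zero residue along each $E_Z$. Consider the field
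$$K'=\mathbb C(F)^{\langle g_Z\rangle}\supset\mathbb C(X).$$
The decomposition group of $\widetilde E_Z$ is $\langle g_Z\rangle$. Hence the valuation that $\widetilde E_Z$ induces on $K'$ has ramification index one over $E_Z$, and has the same residue field. The restriction of $\beta$ to $K'$ comes from $H^2(\langle g_Z\rangle,\mathbb C^*)=0$. So the residue of $\beta$ along $E_Z$ vanishes. By purity [CTS], $\operatorname{Br}(X)=\operatorname{Br}(X^\circ)$. ∎

## 3. Equivariant line bundles on $(\mathbb P^1)^5$

We now work in the equivariant derived category $D^b_G(F)$, where $\operatorname{Ext}^*_G=(\operatorname{Ext}^*_F)^G$. For an equivariant line bundle $L$ and $Z\in\mathcal Z$, define the *parity* $\epsilon_Z(L)\in\{0,1\}$ by requiring that $g_Z$ act on $L|_Z$ as $(-1)^{\epsilon_Z(L)}$.

**Theorem 3.1.** *The category $D^b_G(F)$ has a full exceptional collection of line bundles*
$$L_{-46},\dots,L_{-1},\ L_1,\dots,L_{46}$$
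*with the following properties for every $Z\in\mathcal Z$.*

1. *$\deg L_n|_Z=-1$ for $-9\le n\le-1$, and $\deg L_n|_Z=0$ for $1\le n\le9$.*
2. *There are indices $-9\le a<b<0<c<d\le9$ such that $L_a,L_c$ have parity $0$ along $Z$, and $L_b,L_d$ have parity $1$.*

The two extra properties are what make the descent in Section 4 possible. We construct the positive half in Section 3.2 and obtain the negative half by duality in Section 3.3.

### 3.1 Review of exceptional collections

An object $A$ is *exceptional* if $\operatorname{Ext}^*(A,A)=\mathbb C$. A sequence of exceptional objects is an *exceptional collection* if $\operatorname{Ext}^*(A_j,A_i)=0$ for $j>i$. It is *full* if it generates the category.

The subcategory generated by an exceptional collection is admissible. So the collection is full if and only if $\operatorname{Ext}^*(A_i,M)=0$ for all $i$ implies $M=0$. On a smooth projective variety $Y$, a semiorthogonal decomposition $D^b(Y)=\langle\mathcal B,\mathcal B'\rangle$ gives another one, $\langle\mathcal B'\otimes\omega_Y,\mathcal B\rangle$. See [BK] for these facts.

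For $I\subset\{1,\dots,5\}$, let $e_I\in\mathbb Z^5$ be its indicator vector, and put $\mathbf 1=(1,1,1,1,1)$.

**Lemma 3.2.** *The line bundles $\mathcal O(e_I)$ and $\mathcal O(-\mathbf1-e_I)$, for $|I|\le2$, generate $D^b(F)$.*

*Proof.* By Beilinson's theorem [Bei] and the Künneth formula, all the bundles $\mathcal O(e_I)$, ordered by $|I|$, form a full exceptional collection. Let $\mathcal B$ be generated by those with $|I|\le2$, and $\mathcal B'$ by the others. Then $D^b(F)=\langle\mathcal B'\otimes\omega_F,\mathcal B\rangle$, and $\mathcal O(e_I)\otimes\omega_F=\mathcal O(-\mathbf 1-e_{I^c})$. ∎

### 3.2 The positive half

Write the character group $\widehat G$ additively. Let $\Lambda_i\subset\widehat G$ be the subgroup of characters trivial on $K_i$, and put $\Lambda_i^*=\Lambda_i\setminus0$. Then
$$\widehat G=\Lambda_i\oplus\Lambda_j\qquad(i\ne j),$$
and the five sets $\Lambda_i^*$ partition $\widehat G\setminus0$. Put $\Lambda_I=\sum_{i\in I}\Lambda_i$.

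Fix a total order on $\widehat G$ which lists first $\Lambda_3^*$, then $\Lambda_4^*$, then $\Lambda_5^*$, and finally the seven elements of $\Lambda_1\cup\Lambda_2$.

Let $T_i$ and $R_i$ be the pullbacks from $B_i$ of the equivariant bundles $T_{\mathbb P^1}$ and $V\otimes\mathcal O(1)$. Put $T_I=\bigotimes_{i\in I}T_i$ and $R_I=\bigotimes_{i\in I}R_i$.

**Definition 3.3.** A pair $(I,\chi)$ is *leading* if $|I|\le2$ and $\chi$ is the largest element of the coset $\chi+\Lambda_I$.

There are $16+5\cdot4+10=46$ leading pairs. Order them by increasing $\chi$, and for fixed $\chi$ by decreasing $|I|$, breaking ties arbitrarily. Let $L_1,\dots,L_{46}$ be the corresponding line bundles $T_I\otimes\chi$.

**Proposition 3.4.** *The sequence $L_1,\dots,L_{46}$ is an exceptional collection. The subcategory it generates contains $R_I\otimes\chi$ for all $|I|\le2$ and all $\chi\in\widehat G$. Its first nine members are the characters in $\Lambda_3^*,\Lambda_4^*,\Lambda_5^*$.*

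*Proof.* Every equivariant line bundle is exceptional, since $H^*(F,\mathcal O)=\mathbb C$. The Künneth formula gives, up to a shift,
$$H^*(F,T_J\otimes T_I^{-1})=\bigotimes_{j\in J\setminus I}H^0(B_j,T_j)\otimes\bigotimes_{i\in I\setminus J}H^1(B_i,T_i^{-1}).$$
By Section 2.1, $\operatorname{Ext}^*_G(T_I\otimes\chi,T_J\otimes\psi)\ne0$ therefore implies
$$\chi-\psi=\sum_{j\in J\setminus I}\lambda_j\qquad\text{for some }\lambda_j\in\Lambda_j^*. \tag{3.1}$$

Suppose that (3.1) holds for leading pairs, with $(I,\chi)$ later than $(J,\psi)$. Then $\chi\ge\psi$ and $\chi\in\psi+\Lambda_J$. Since $(J,\psi)$ is leading, $\chi=\psi$. It follows that $|I|\le|J|$ and $I\ne J$, so $J\setminus I$ has one or two elements. But then the right side of (3.1) is nonzero. This contradiction proves semiorthogonality.

By Section 2.1, $R_I\otimes\chi$ depends only on the coset $\chi+\Lambda_I$. So we may assume that $(I,\chi)$ is leading. By (2.1), $R_I\otimes\chi$ is filtered by the line bundles $T_J\otimes\chi$ with $J\subset I$. Each pair $(J,\chi)$ is leading, because $\Lambda_J\subset\Lambda_I$. This proves the second assertion.

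If $I\neq\emptyset$, every coset of $\Lambda_I$ meets $\Lambda_1\cup\Lambda_2$. Thus the first nine characters occur only in leading pairs with $I=\emptyset$. This proves the last assertion. ∎

### 3.3 The full collection

Since $\sum\alpha_i=0$, the bundle $\mathcal O(\mathbf1)$ has a $G$-linearization. Fix one and call the resulting equivariant bundle $U$. Define
$$L_{-n}=U^{-1}\otimes L_n^{-1},\qquad 1\le n\le46.$$

*Proof of Theorem 3.1.* The negative half is exceptional, because
$$\operatorname{Ext}^*_G(L_{-m},L_{-n})=\operatorname{Ext}^*_G(L_n,L_m)=0\qquad(n>m>0).$$
For $m,n>0$, the bundle $L_{-m}\otimes L_n^{-1}$ has multidegree $-\mathbf1-2e_I-2e_J$ with $|I|,|J|\le2$. Some index lies outside $I\cup J$, and the degree at that index is $-1$. Hence $\operatorname{Ext}^*_G(L_n,L_{-m})=0$, and the whole sequence is exceptional.

Suppose that $\operatorname{Ext}^*_G(L_n,M)=0$ for all $n$. By Proposition 3.4 and its dual, $M$ is right orthogonal to $R_I\otimes\chi$ and to $U^{-1}\otimes R_I^\vee\otimes\chi$, for all $|I|\le2$ and all $\chi$. Summing over $\chi$ gives
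$$\operatorname{Ext}^*_F(R_I,M)=0=\operatorname{Ext}^*_F(U^{-1}\otimes R_I^\vee,M).$$
Without their linearizations, these bundles are sums of copies of $\mathcal O(e_I)$ and of $\mathcal O(-\mathbf1-e_I)$. Lemma 3.2 gives $M=0$, so the collection is full.

Property (1) follows from the last assertion of Proposition 3.4.

For (2), note that $g_Z$ lies in only one $K_i$. If $g_Z\notin K_j$, the characters in $\Lambda_j^*$ take both values $\pm1$ on $g_Z$. So at least two of the triples
$$(L_1,L_2,L_3),\qquad(L_4,L_5,L_6),\qquad(L_7,L_8,L_9)$$
contain both parities. Choose $L_c$ of parity $0$ in one such triple, and $L_d$ of parity $1$ in a later one. Since $\epsilon_Z(L_{-n})\equiv\epsilon_Z(L_n)+\epsilon_Z(U)\pmod 2$, the same argument produces $a$ and $b$. ∎

## 4. Descent to the fivefold

We now turn the collection of Theorem 3.1 into one on $X$.

**Theorem 4.1.** *The category $D^b(X)$ has a full exceptional collection of $92+4\cdot30=212$ line bundles.*

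Section 4.1 compares cohomology on $X$ and on $F$. Section 4.2 defines the collection and proves that it is exceptional. Section 4.3 proves that it is full.

### 4.1 Weights

For an equivariant line bundle $L$ on $F$ and $w\in\mathbb Z^{\mathcal Z}$, put
$$L\{w\}=p^*L\Bigl(-\sum_Z w_ZD_Z\Bigr).$$
The element $g_Z$ acts on $L\{w\}|_{\widetilde E_Z}$ by $(-1)^{\epsilon_Z(L)+w_Z}$. We call $w$ *admissible* for $L$ if $w_Z\equiv\epsilon_Z(L)\pmod2$ for all $Z$.

For admissible $w$, all stabilizers act trivially on the fibres of $L\{w\}$. It therefore descends to the line bundle
$$L[w]=(q_*L\{w\})^G$$
on $X$, and $q^*L[w]=L\{w\}$. This construction commutes with tensor products and duals. Writing $\delta_Z$ for the standard basis vectors of $\mathbb Z^{\mathcal Z}$, we have
$$L[w+2\delta_Z]=L[w](-E_Z),\qquad L[w]|_{E_Z}=\mathcal O(\deg L|_Z,\,w_Z). \tag{4.1}$$

**Lemma 4.2.** *Let $w$ be admissible for $L$. Suppose that for each $Z\in\mathcal Z$, either $-3\le w_Z\le1$ or $\deg L|_Z=-1$. Then*
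$$H^*(X,L[w])\cong H^*(F,L)^G.$$

*Proof.* The left side is $H^*(\widetilde F,L\{w\})^G$, and the right side is $H^*(\widetilde F,L\{0\})^G$. We pass from $w$ to $0$ by changing one coordinate by one at a time. The intermediate vectors need not be admissible.

If $v_Z=k$, the quotient $L\{v\}/L\{v+\delta_Z\}$ is supported on $D_Z$. By Lemma 2.3, its invariant cohomology is
$$\bigl(H^*(Z,L|_Z)\otimes H^*(\mathbb P^3,\mathcal O(k))\bigr)^{g_Z}.$$
This vanishes in each of the following cases:

- $\deg L|_Z=-1$;
- $-3\le k\le-1$;
- $k=0$ and $\epsilon_Z(L)=1$.

If $-3\le w_Z\le0$, only the second case occurs along the way. If $w_Z=1$, admissibility puts us in the third. So no step changes the invariant cohomology. ∎

In particular $H^*(X,\mathcal O)=\mathbb C$, so every line bundle on $X$ is exceptional.

### 4.2 The collection

For each $Z\in\mathcal Z$, fix indices $a<b<0<c<d$ as in Theorem 3.1(2). We call them the *$Z$-marked* indices. For any index $n$, let $t_Z(n)$ be the unique $Z$-marked index with the same sign as $n$ whose line bundle has the same parity as $L_n$ along $Z$. Define an admissible weight $w(n)$ for $L_n$ by
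$$w(n)_Z=\begin{cases}\epsilon_Z(L_n),& n\le t_Z(n),\\ \epsilon_Z(L_n)+2,& n>t_Z(n).\end{cases}$$

**Definition 4.3.** Put $M_n=L_n[w(n)]$. The *$n$-th block* consists of the bundles $M_n(-E_Z)$ for all $Z$ such that $n$ is $Z$-marked, in any order, followed by $M_n$. The sequence $\mathcal E$ lists the blocks in increasing order of $n$.

The sequence $\mathcal E$ has $92+4\cdot30=212$ members. Every member of the $n$-th block has the form $L_n[u]$ with $u\in\{0,1,2,3\}^{\mathcal Z}$. By construction,
$$u_Z\le1\ \Longrightarrow\ n\le t_Z(n),\qquad\quad u_Z\ge2\ \Longrightarrow\ n\ge t_Z(n). \tag{4.2}$$

**Proposition 4.4.** *The sequence $\mathcal E$ is an exceptional collection.*

*Proof.* We first treat a single block. Since $H^*(E_Z,\mathcal O)=\mathbb C$, the bundle $\mathcal O(-E_Z)$ is acyclic. For $Z'\ne Z$, the divisors $E_Z$ and $E_{Z'}$ are disjoint, so there is an exact sequence
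$$0\to\mathcal O(-E_Z)\to\mathcal O(E_{Z'}-E_Z)\to\mathcal O_{E_{Z'}}(0,-2)\to0.$$
Thus $\mathcal O(E_{Z'}-E_Z)$ is acyclic as well. These are the vanishings required within a block.

Now let $x<y$, and take members $L_x[u]$ and $L_y[v]$ of the corresponding blocks. Then
$$\operatorname{Ext}^*_X(L_y[v],L_x[u])=H^*\bigl(X,(L_x\otimes L_y^{-1})[u-v]\bigr).$$
We check the hypothesis of Lemma 4.2 at each $Z$. Always $u_Z-v_Z\ge-3$, so we may assume $u_Z-v_Z\ge2$. In that case
$$u_Z=\epsilon_Z(L_x)+2,\qquad v_Z=\epsilon_Z(L_y),\qquad \epsilon_Z(L_x)\ge\epsilon_Z(L_y).$$
By (4.2),
$$t_Z(x)\le x<y\le t_Z(y). \tag{4.3}$$

Among the two marked indices of a given sign, the one of parity $1$ is the larger. If $x$ and $y$ had the same sign, we would get $t_Z(x)\ge t_Z(y)$, contrary to (4.3). Hence $x<0<y$, and (4.3) gives $-9\le x$ and $y\le9$. By Theorem 3.1(1), $L_x\otimes L_y^{-1}$ has degree $-1$ on $Z$.

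Lemma 4.2 therefore applies, and identifies the group above with $\operatorname{Ext}^*_G(L_y,L_x)=0$. ∎

**Remark 4.5.** The collection is not strong. Let $\chi$ be the largest character, and let $L_x=T_1\otimes\chi$ and $L_y=\chi$. Then $9<x<y$, so all coordinates of $w(x)$ and $w(y)$ lie in $\{2,3\}$. By Lemma 4.2,
$$\operatorname{Ext}^1_X(M_x,M_y)=H^1(F,T_1^{-1})^G=\mathbb C.$$

### 4.3 Fullness

Let $\mathcal C\subset D^b(X)$ be the triangulated subcategory generated by $\mathcal E$.

**Lemma 4.6.** *The subcategory $\mathcal C$ contains $L_n[w]$ for every $n$ and every admissible $w\in\{0,1,2,3\}^{\mathcal Z}$.*

*Proof.* If $n$ is $Z$-marked, then $\mathcal C$ contains $M_n|_{E_Z}$, which is the cone of $M_n(-E_Z)\to M_n$. By (4.1) and Theorem 3.1, the four marked indices give the sheaves
$$\mathcal O_{E_Z}(-1,0),\quad\mathcal O_{E_Z}(-1,1),\quad\mathcal O_{E_Z}(0,0),\quad\mathcal O_{E_Z}(0,1).$$
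Using the twisted Euler sequences on $Z\cong\mathbb P^1$, we obtain $\mathcal O_{E_Z}(m,k)\in\mathcal C$ for all $m\in\mathbb Z$ and $k\in\{0,1\}$.

Now let $w$ be admissible with $w_Z\in\{0,1\}$. The exact sequence
$$0\to L_n[w+2\delta_Z]\to L_n[w]\to\mathcal O_{E_Z}(\deg L_n|_Z,\,w_Z)\to0$$
shows that $L_n[w]\in\mathcal C$ if and only if $L_n[w+2\delta_Z]\in\mathcal C$. Such moves connect $w(n)$ to every admissible weight in $\{0,1,2,3\}^{\mathcal Z}$. ∎

We also need Orlov's blow-up formula [Orl]. Let $Y\subset F$ be the union of the fixed lines, which has codimension four. Let $i\colon D\to\widetilde F$ be the inclusion and $r\colon D\to Y$ the projection. The formula states that
$$D^b(\widetilde F)=\langle\mathcal D_3,\mathcal D_2,\mathcal D_1,\ Lp^*D^b(F)\rangle,\qquad \mathcal D_j=i_*\bigl(r^*D^b(Y)\otimes\mathcal O_D(jD)\bigr). \tag{4.4}$$

*Proof of Theorem 4.1.* By Proposition 4.4, it suffices to show that an object $A\in D^b(X)$ which is right orthogonal to $\mathcal C$ vanishes.

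Fix $k\in\{1,2,3\}$ and an index $n$. Let $w$ be the admissible weight for $L_n$ with $w_Z\in\{k-1,k\}$ for all $Z$. The quotient of $p^*L_n^{-1}(kD)$ by $L_n^{-1}\{-w\}$ is supported on those $D_Z$ with $w_Z=k-1$, and the stabilizers act on it by $-1$. So it has no invariant local sections, and
$$\bigl(q_*\,p^*L_n^{-1}(kD)\bigr)^G=L_n[w]^{-1}.$$
The projection formula and Lemma 4.6 give
$$\operatorname{Ext}^*_G\bigl(L_n,\,Rp_*(q^*A(kD))\bigr)=\operatorname{Ext}^*_X(L_n[w],A)=0.$$
Since the $L_n$ form a full collection, we conclude that
$$Rp_*\bigl(q^*A(kD)\bigr)=0\qquad(k=1,2,3). \tag{4.5}$$

Put $N=q^*A(3D)$. By (4.5), $Rp_*N(-jD)=0$ for $j=0,1,2$. The case $j=0$ says that $N$ is right orthogonal to $Lp^*D^b(F)$. For $j=1,2$, the triangle
$$N(-jD)\to N((1-j)D)\to i_*Li^*N((1-j)D)$$
shows that $Rr_*Li^*N((1-j)D)=0$. Since $i^!N=Li^*N(D)[-1]$, this says that $N$ is right orthogonal to $\mathcal D_j$. By (4.4), $N\in\mathcal D_3$.

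Every cohomology sheaf of $q^*A$ is therefore annihilated by the ideal of the reduced divisor $D$. As $q$ is flat, these sheaves are the pullbacks $q^*\mathcal H$ of the cohomology sheaves $\mathcal H$ of $A$. In particular each $\mathcal H$ is supported on $\bigcup E_Z$.

Near a point of $D$, the map $q$ has the form $(t,y)\mapsto(t^2,y)$. So locally $q^*\mathcal H=\mathcal H\oplus t\mathcal H$, and multiplication by $t$ is injective on the first summand. Since $t$ annihilates $q^*\mathcal H$, we get $\mathcal H=0$. Hence $A=0$. ∎

*Proof of Theorem 1.3 and Corollary 1.4.* Theorem 1.3 is the combination of Theorems 2.1 and 4.1.

For the corollary, take $X\times\mathbb P^{d-5}$. The bundles $M\boxtimes\mathcal O(j)$, with $M\in\mathcal E$ and $0\le j\le d-5$, form a full exceptional collection when ordered first by $j$. The Brauer group of this product is again $(\mathbb Z/2)^2$, so it is not stably rational. ∎
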